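\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\emp}{\varnothing}
\newcommand{\PFH}{\mathrm{PFH}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\spc}{sp}
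\DeclareMathOperator{\Av}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Partially-symmetric Macdonald polynomials count flagged nilpotent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modified partially-symmetric Macdonald polynomials count vector bundles on a curve over a finite field, equipped with a nilpotent endomorphism and a flag in its kernel. This extends Mellit's realization of Macdonald symmetric functions to all fixed-point classes of the parabolic flag Hilbert schemes. We deduce a combinatorial formula for the powers of nabla on the whole polynomial representation of the Carlsson--Mellit algebra, and a polynomiality theorem for partially-symmetric Hausel--Letellier--Rodriguez-Villegas kernels of genus zero.
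\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ denote the ring of symmetric functions with coefficients in $\K=\Q(q,t)$. The modified Macdonald functions $\tilde H_\mu\in\Lambda$ arise from geometry in two quite different ways. In Haiman's work \cite{H} they are the classes of torus-fixed points of Hilbert schemes, and $q,t$ are torus weights. In Mellit's work \cite{M2} they are local factors in the count of vector bundles with a nilpotent endomorphism on a curve over a finite field. There $\mu$ records the generic Jordan type, one parameter is the size of the field, and the other records the degree. The second realization led to the Poincar\'e polynomials of parabolic character varieties \cite{M2} and to a formula for the nabla operator \cite{CM2}.

Carlsson, Gorsky, and Mellit \cite{CGM} extended the first picture to an isomorphism
\[
\Phi:\bigoplus_{0\le k\le n}K_{\mathbb T}(\PFH_{n,n-k})_{\mathrm{loc}}\longrightarrow\bigoplus_{k\ge0}\Lambda\otimes\K[y_1,\dots,y_k],
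\]
where $\PFH_{n,n-k}$ is a parabolic flag Hilbert scheme. The map is defined as an intertwiner for the algebra of Carlsson and Mellit \cite{CM1}. Goodberry and Orr \cite{GO} conjectured that it takes fixed points to modified versions $H_{(\la|\ga)}$ of the partially-symmetric Macdonald polynomials of \cite{G,L}, and Bechtloff Weising and Orr \cite{BWO} proved this. Cho and Oh \cite{CO} have since found a Haglund--Haiman--Loehr formula for these polynomials, and there are nonsymmetric shuffle and Delta theorems \cite{BHMPS,QZ}. As pointed out in \cite{GO}, however, the definition of $\Phi$ gives no geometric reason for the shape of its values.

This paper answers the question: \textit{what do the polynomials $H_{(\la|\ga)}$ count?}

\begin{thm*}[see Theorem~\ref{T:main}]
Let $C$ be a smooth projective curve over a field with $t$ elements, and let $p_1,\dots,p_s$ be distinct rational points. Then
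\[
\sum_{E\text{ of type }(\la|\ga)}\frac{q^{-\deg E}}{|\Aut E|}\prod_{j=1}^s\ch(E_{p_j})(X_j|y_j)
=Z_{(\la|\ga)}(C)\prod_{j=1}^sH_{(\la|\ga)}(X_j|y_j),
\]
where $Z_{(\la|\ga)}(C)$ is the same sum with $s=0$.
\end{thm*}

Here $E$ consists of a vector bundle with no subsheaf of positive degree, a nilpotent endomorphism $\theta$, and a flag $\cF_1\subset\dots\subset\cF_k\subset\ker\theta$ whose successive quotients are line bundles of degree zero. At the generic point of $C$, the flag marks $k$ Jordan blocks, of sizes $\ga_i+1$, and $\la$ lists the sizes of the other blocks. The polynomial $\ch(E_p)$ counts chains of $\theta$-stable subspaces in the fiber at $p$. No Macdonald theory enters the left-hand side.

The theorem has three consequences. First, the coefficients of $H_{(\la|\ga)}$ in the basis $\ch$, and the fixed-point coefficients of the raising operator, are probabilities (Corollary~\ref{C:prob}). Second, we get a formula for every positive power of nabla on every space $\Lambda\otimes\K[y_1,\dots,y_k]$ (Theorem~\ref{T:nabla}). For $k=0$ this is the formula of \cite{CM2}. Third, the kernels built from $s$ copies of $H_{(\la|\ga)}$ become polynomial in $q,t$ after division by the symmetric kernel (Theorem~\ref{T:HLV}). This is a partially-symmetric counterpart, in genus zero, of the integrality theorem of \cite{M1} for the kernels of \cite{HLV}.

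Our factorization argument adapts that of \cite{M2}, and the Krull--Schmidt count in Section~\ref{S:kernels} adapts one used by Schiffmann \cite{S}. The local factors are identified differently. Mellit uses orthogonality. We show that the Carlsson--Mellit operators act on the counts by adding or forgetting a line bundle, and then apply a recursion of Knop--Sahi type \cite{KS}.

The positivity obtained here is in a basis of Hall--Littlewood type. It does not prove Lapointe's Schur-type positivity conjecture \cite{L,LP}. We also evaluate the scalar $Z_{(\la|\ga)}(C)$ only for $C=\PP^1$.

\section{Partially-symmetric Macdonald polynomials}

We use the conventions of \cite{GO}. Square brackets denote plethystic substitution in the $\Lambda$ factor.

\subsection{Polynomial representation}

Put $V_k=\Lambda\otimes\K[y_1,\dots,y_k]$. The operators $\TT_i$ on $V_k$, $\dd_+:V_k\to V_{k+1}$, and $\dd_-:V_k\to V_{k-1}$ are determined by
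\begin{align}
\TT_if&=\frac{(t-1)y_i}{y_{i+1}-y_i}f+\frac{y_{i+1}-ty_i}{y_{i+1}-y_i}s_if,\notag\\
\dd_+f&=\TT_1\dotsm\TT_k\,f[X+(t-1)y_{k+1}],\label{E:dplus}\\
\dd_-\big(y_k^m\,g[X+(t-1)y_k]\big)&=(-1)^me_{m+1}[X]\,g\qquad(g\in V_{k-1},\ m\ge0).\label{E:dminus}
\end{align}
They are defined over $\Z[t]$, and $t\TT_i^{-1}=\TT_i+t-1$.

\subsection{Fixed-point basis}

A \emph{type} of level $k$ is a pair $\tau=(\la|\ga)$, with $\la$ a partition and $\ga\in\Z_{\ge0}^k$. Its \emph{degree} is $|\la|+|\ga|$ and its \emph{rank} is $|\la|+|\ga|+k$.

Let $\mu=\mu(\tau)$ be the French diagram with unlabeled columns of heights $\la_j$ and with a column of height $\ga_i+1$ labeled $i$, for each $i$. Among columns of equal height the unlabeled ones come first, followed by the labels in decreasing order. The box in row $r\ge0$ and column $c\ge0$ has weight $q^rt^c$. Let $w_i$ be the weight of the top box of the column labeled $i$, and let $T_\tau$ be the product of the weights of all boxes of $\mu$.

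The pair $(\mu,w)$ indexes a fixed point of a parabolic flag Hilbert scheme. Let $H_\tau\in V_k$ be the image under $\Phi$ of its class, normalized as in \cite[\S4.2]{GO}. By \cite{BWO}, $H_\tau$ is the modified partially-symmetric Macdonald function of \cite{GO}. We need only the following results of \cite{CGM}, recalled in \cite[\S\S3--4 and \S6.2]{GO}.

At level zero, $H_{(\la|\emp)}=\tilde H_\mu$ is the modified Macdonald function, so
\begin{equation}\label{E:eval}
\tilde H_\mu[1-u]=\prod_{\square\in\mu}(1-u\wt(\square)).
\end{equation}
For $\tau=(\la|\ga)$ of level $k$,
\begin{align}
\dd_-H_{(\la|\ga,a-1)}&=H_{(\la\cup a|\ga)}\qquad(a\ge1),\label{E:Hminus}\\
\dd_+H_{(\la|\ga)}&=\sum_jc_j(\tau)\,H_{(\la\setminus j|j,\ga)}.\label{E:Hplus}
\end{align}
Here $j$ runs over $0$ and the distinct parts of $\la$, and $\la\setminus0=\la$. If $x$ is the weight of the box that can be added to $\mu$ on a column of height $j$, then
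\begin{equation}\label{E:c}
c_j(\tau)=t^k\prod_{i=1}^k\frac{x-qw_i}{x-qtw_i}
\prod_{\square\in R}\frac{t^{\arm(\square)}-q^{\leg(\square)+1}}{t^{\arm(\square)+1}-q^{\leg(\square)+1}}
\prod_{\square\in R'}\frac{t^{\arm(\square)+1}-q^{\leg(\square)}}{t^{\arm(\square)+1}-q^{\leg(\square)+1}},
\end{equation}
where $R$ and $R'$ are the boxes of $\mu$ in the row and in the column of the added box.

\subsection{A recursion}

\begin{lem}\label{L:rec}
We have $\dd_+H_{(\emp|\ga)}=H_{(\emp|0,\ga)}$. For $a\ge1$ and $b=\#\{i:\ga_i<a\}$,
\begin{equation}\label{E:two}
\dd_+H_{(a|\ga)}=c\,H_{(a|0,\ga)}+(1-c)\,H_{(\emp|a,\ga)},\qquad c=\frac{t^b-q^a}{t^{b+1}-q^a}.
\end{equation}
These relations, together with \eqref{E:Hminus} and $H_{(\emp|\emp)}=1$, determine all $H_\tau$. The monomial coefficients of $H_\tau$ lie in $\Z[q,t^{\pm1},(t-1)^{-1}]$.
\end{lem}

\begin{proof}
Let $\epsilon$ be evaluation at $X=1$, $y=0$. Equations \eqref{E:dplus} and \eqref{E:dminus} give $\epsilon\dd_\pm=\epsilon$. Hence $\epsilon(H_\tau)=\epsilon(\tilde H_\mu)=1$, and $\sum_jc_j(\tau)=1$. This proves the first relation.

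For the second, take $j=0$ in \eqref{E:c}. The factor in $R$ from the column labeled $i$ is the inverse of $t(x-qw_i)/(x-qtw_i)$. What remains is the factor from the unlabeled column, whose bottom box has arm $b$ and leg $a-1$. This factor is $c$.

For the last assertions, induct on the degree and then on the level. If $\la\ne\emp$, then \eqref{E:Hminus} expresses $H_{(\la|\ga)}$ through a type of smaller degree. A type $(\emp|0,\ga)$ is reduced to a smaller level by the first relation. For $a\ge1$, \eqref{E:two} expresses $H_{(\emp|a,\ga)}$ through a type of smaller level and the type $(a|0,\ga)$, which has just been treated. The only division is by $1-c=t^b(t-1)/(t^{b+1}-q^a)$.
\end{proof}

\section{Flagged nilpotent bundles}

Let $\F$ be a finite field. In all counting statements, $t$ is specialized to $|\F|$ and $q$ remains a formal variable. Lemma~\ref{L:rec} shows that $H_\tau$ can be specialized in this way.

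\subsection{Flagged modules}

A \emph{module} is a finite-dimensional vector space $M$ with a nilpotent operator $\theta$. We write $J_a$ for a Jordan block of size $a$, and call a module \emph{cyclic} if it has at most one block. Put $K=\ker\theta$ and $K_j=K\cap\theta^{j-1}M$. A \emph{flagged module} of level $k$ is a module with a flag $0=F_0\subset F_1\subset\dots\subset F_k\subset K$, where $\dim F_i=i$.

Over any field, $K$ has a basis adapted to both $F_\bullet$ and $K_\bullet$, and this basis extends to a Jordan basis of $M$. Thus
\begin{equation}\label{E:model}
M\cong J_{\ga_1+1}\oplus\dots\oplus J_{\ga_k+1}\oplus N,\qquad N=\bigoplus_jJ_{\la_j},
\end{equation}
with $F_i$ spanned by the kernels of the first $i$ blocks. The number $\ga_i+1$ is the largest $j$ such that $F_i\subset F_{i-1}+K_j$. So flagged modules are classified by types $(\la|\ga)$.

\subsection{Characters}

For a module $M$ over $\F$, set
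\[
\phi(M)=\sum_{0=G_0\subset G_1\subset\dotsb}\ \prod_{i\ge1}x_i^{\dim G_i/G_{i-1}},
\]
summed over chains of submodules that eventually equal $M$. It is classical that this is the modified Hall--Littlewood function $\tilde H_\mu|_{q=0}$, where the columns of $\mu$ are the block sizes; see \cite[Chs.~II--III]{Mac} and \cite[\S2]{M2}. These functions form a basis of the symmetric functions. We have $\phi(J_a)=h_a$ and
\begin{equation}\label{E:coprod}
\phi(M)[X+Y]=\sum_{G\subset M}\phi(G)[Y]\,\phi(M/G)[X].
\end{equation}
For $M\ne0$, equation \eqref{E:eval} gives
\begin{equation}\label{E:cyclic}
\phi(M)[(t-1)y]=\begin{cases}(1-t^{-1})(ty)^{\dim M}&\text{if $M$ is cyclic,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{dfn}
The \emph{character} of a flagged module is\[
\ch(M,F_\bullet)=\sum_{G_\bullet}\ \prod_{i=1}^k(ty_i)^{\dim G_i/G_{i-1}-1}\cdot\phi(M/G_k).
\]
The sum is over chains of submodules $0=G_0\subset\dots\subset G_k$ such that $F_i\subset G_i$ and every $G_i/G_{i-1}$ is cyclic. We write $\ch(\tau)$ for the character of the flagged module of type $\tau$.
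\end{dfn}

For such a chain, $\theta$ has at most $i$ blocks on $G_i$. Hence $K\cap G_i=F_i$, and in particular $G_i\neq G_{i-1}$.

\begin{lem}\label{L:basis}
The characters of level $k$ form a basis of $V_k$ at $t=|\F|$.
\end{lem}

\begin{proof}
In \eqref{E:model} we have $\dim G_1\le\ga_1+1$. If equality holds, send the generator of the first block to a generator of $G_1$ with the same image under $\theta^{\ga_1}$, and fix the other blocks. This map is the identity on $K$, so it is an automorphism of $(M,F_\bullet)$. Hence $M/G_1$, with its induced flag, has type $(\la|\ga_2,\dots,\ga_k)$. By induction, the lexicographically largest $y$-monomial in $\ch(\la|\ga)$ is $y^\ga$, and its coefficient is a positive multiple of $\phi(N)$.
\end{proof}

\subsection{Bundles}

Let $C$ be a smooth, projective, geometrically connected curve over $\F$. A vector bundle is \emph{nonpositive} if it has no subsheaf of positive degree.

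\begin{dfn}
A \emph{flagged nilpotent bundle} of level $k$ is a triple $E=(\cE,\theta,\cF_\bullet)$. Here $\cE$ is a nonpositive bundle, $\theta\in\End\cE$ is nilpotent, and $0=\cF_0\subset\dots\subset\cF_k\subset\ker\theta$ are subbundles such that each $\cF_i/\cF_{i-1}$ is a line bundle of degree zero. The \emph{type} of $E$ is the type of its generic fiber.
\end{dfn}

The fiber $E_p$ at a rational point is a flagged module over $\F$, whose type may differ from that of $E$. There are finitely many isomorphism classes of each rank and degree. The \emph{mass} of a collection of isomorphism classes is $\sum q^{-\deg\cE}/|\Aut E|$. Let $Z_\tau(C)\in\Q[[q]]$ be the mass of all $E$ of type $\tau$. Its constant term is nonzero, since there is a constant bundle of type $\tau$.

\section{Main results}

\subsection{The counting theorem}

Define $z_\tau\in\K$ by
\begin{align}
z_{(\la|\emp)}&=\prod_{\square\in\mu}\frac1{(t^{\arm(\square)}-q^{\leg(\square)+1})(t^{\arm(\square)+1}-q^{\leg(\square)})},\label{E:z0}\\
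z_{(\la\setminus j|j,\ga)}&=\frac{c_j(\la|\ga)}{t^k(t-1)}\,z_{(\la|\ga)}\qquad(\ga\in\Z_{\ge0}^k).\label{E:z}
\end{align}
Thus $z_\tau$ is an explicit product.

\begin{thm}\label{T:main}
For every type $\tau$ and distinct points $p_1,\dots,p_s\in C(\F)$,
\[
\sum_{E\text{ of type }\tau}\frac{q^{-\deg\cE}}{|\Aut E|}\prod_{j=1}^s\ch(E_{p_j})(X_j|y_j)=Z_\tau(C)\prod_{j=1}^sH_\tau(X_j|y_j).
\]
Moreover, $Z_\tau(\PP^1)=z_\tau$.
\end{thm}

The series $z_\tau$ converges for $0\le q<1$. For such $q$, the weights $q^{-\deg\cE}/|\Aut E|$ define a random bundle of type $\tau$ on $\PP^1$.

\begin{cor}\label{C:prob}
Let $0\le q<1$ and let $E$ be a random bundle of type $\tau$ on $\PP^1$.
\begin{enumerate}
\item The fibers of $E$ at distinct rational points are independent. The probability that one of them has type $\sigma$ is the coefficient of $\ch(\sigma)$ in $H_\tau$.
\item Choose $e\in\Hom(\cE/\cF_k,\cO)$ uniformly. Equip $\cO\oplus\cE$ with the endomorphism $\theta+e$ and the flag $\cO\subset\cO\oplus\cF_1\subset\dotsb$. The probability that the result has type $(\la\setminus j|j,\ga)$ is $c_j(\tau)$.
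\end{enumerate}
\end{cor}

\subsection{Nabla}

Define $\nabla$ on $V_k$ by $\nabla H_\tau=T_\tau H_\tau$. Let $\cA$ be the ordered set $\cA_1<\dots<\cA_k<\cA_\infty$, where each block is a copy of the positive integers. Consider series in variables $x_a$, $a\in\cA$, that are symmetric in each block. Let $\spc$ substitute the alphabet $(t-1)y_i$ for the block $\cA_i$, and $X$ for the block $\cA_\infty$. With several copies of the variables, $\spc$ acts on each copy.

Let $\mathcal U_n$ be the set of lexicographically weakly decreasing sequences $u$ of $n$ triples $u_l=(d_l,a_l,b_l)\in\Z_{\ge0}\times\cA\times\cA$. Let $\mathrm{aut}(u)$ be the product of the $t$-factorials $[r]_t!$ over the multiplicities $r$ of the entries of $u$. Let $r_{ij}$ be the number of $l$ with $d_l=0$, $a_l\in\cA_1\cup\dots\cup\cA_i$ and $b_l\in\cA_1\cup\dots\cup\cA_j$. Writing $[P]\in\{0,1\}$ for the truth value of $P$, set
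\begin{align*}
\dinv_m(u)&=\sum_{i<j}\max\big(0,\ m-1-d_i+d_j+[a_i<a_j]+[b_i<b_j]\big),\\
\rho(u)&=\prod_{i=1}^k\frac{t^{r_{i,i}}-t^{r_{i-1,i}}-t^{r_{i,i-1}}+t^{r_{i-1,i-1}}}{t^{i-1}(t-1)}.
\end{align*}

\begin{thm}\label{T:nabla}
For $m\ge1$, and with $\tau$ running over types of level $k$ and rank $n$,
\[
\sum_\tau z_\tau\,\nabla^mH_\tau(X|y)\,H_\tau(X'|y')
=\frac{1}{\prod_{i=1}^k(t-1)^2y_iy_i'}\ \spc\sum_{u\in\mathcal U_n}\frac{t^{\dinv_m(u)}\rho(u)}{(t-1)^n\,\mathrm{aut}(u)}\prod_{l=1}^nq^{d_l}x_{a_l}x'_{b_l}.
\]
\end{thm}

These kernels are nondegenerate, so the formulas for two consecutive values of $m$ determine the operator $\nabla$ on $V_k$.

\subsection{Kernels with many points}

Fix $s\ge1$ and put
\[
\Omega_k=\sum_{\tau\text{ of level }k}z_\tau\prod_{j=1}^sH_\tau(X_j|y_j).
\]
Then $\Omega_0$ is the genus zero kernel of \cite{HLV}. Let $\Omega_0'$ be obtained from it by the substitutions $X_j\mapsto X_j+(t-1)(y_{j,1}+\dots+y_{j,k})$.

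\begin{thm}\label{T:HLV}
Every monomial coefficient of $t^{\binom k2}(t-1)^k\,\Omega_k/\Omega'_0$ lies in $\Z[q,t]$.
\end{thm}

\subsection{Example}

On $\PP^1$, a bundle of type $(\emp|1)$ is $\cO\oplus\cO(-d)$ with $\cF_1=\cO$ and with $\theta$ given by a nonzero polynomial $e$ of degree at most $d$. The pair $(\cE,\cF_1)$ has $(t-1)^2t^{d+1}$ automorphisms. Hence
\[
Z_{(\emp|1)}(\PP^1)=\sum_{d\ge0}\frac{q^d(t^{d+1}-1)}{(t-1)^2t^{d+1}}=\frac1{(t-1)(1-q)(t-q)}.
\]
The bundles with $e(0)\ne0$ make up the fraction $1-q/t$ of this mass. Their fiber at $0$ has character $e_1+ty$, and the other fibers have character $e_1$. Therefore
\[
H_{(\emp|1)}=(1-q/t)(e_1+ty)+(q/t)e_1=e_1+(t-q)y.
\]
At level two, \eqref{E:dplus} gives
\[
H_{(\emp|0,1)}=e_1+q(t-1)y_1+(t-q)y_2=\frac{t-q}{t}\ch(\emp|0,1)+\frac{q(t-1)}{t^2}\ch(\emp|1,0)+\frac q{t^2}\ch(1|0,0).
\]
Here $\theta$ is a pair of polynomials, the second of which is nonzero. The three coefficients are the probabilities that the second is nonzero at $0$, that only the first is, and that neither is.

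\section{Carlsson--Mellit operators}

In this section we show that $\TT_i$ and $\dd_\pm$ act on characters by elementary operations on flagged modules.

\begin{prop}\label{P:ops}
Let $(M,F_\bullet)$ be a flagged module of level $k$ over $\F$.
\begin{enumerate}
\item For $i<k$, we have $t\TT_i^{-1}\ch(M,F_\bullet)=\sum\ch(M,F'_\bullet)$, summed over the $t$ flags that differ from $F_\bullet$ exactly in the $i$th step.
\item For $k\ge1$, we have $\dd_-\ch(M,F_\bullet)=\ch(M,F_1\subset\dots\subset F_{k-1})$.
\item For $e\in(M/F_k)^*$, let $M_e=\F u\oplus M$ with the operator $u\mapsto0$, $v\mapsto\theta v+e(v)u$. Put $F^+_{i+1}=\F u\oplus F_i$ for $0\le i\le k$. Then $\dd_+\ch(M,F_\bullet)$ is the average over $e$ of $\ch(M_e,F_\bullet^+)$.
\end{enumerate}
\end{prop}

\subsection{Demazure--Lusztig operators}

To prove (1), fix all $G_j$ with $j\ne i$. The quotient $P=G_{i+1}/G_{i-1}$ has exactly two blocks, say $P=J_a\oplus J_b$ with $a\ge b$, and its kernel is the image of $F_{i+1}$. For a line $\ell$ in this kernel, put
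\[
R_\ell=\sum_Gy_i^{\dim G-1}y_{i+1}^{\dim P/G-1},
\]
summed over $G\supset\ell$ with $G$ and $P/G$ both cyclic. It suffices to show that $t\TT_i^{-1}R_\ell=\sum_{\ell'\ne\ell}R_{\ell'}$.

Let $g,h$ generate the two blocks. The submodules $G$ in question are those generated by a single vector outside $\theta P$. If $a=b$, each of the $t+1$ lines lies in $t^{b-1}$ of them, all of dimension $b$. Then $R_\ell$ is symmetric and independent of $\ell$, and the claim holds.

If $a>b$, let $\ell_0=\F\theta^{a-1}g$. The submodules are as follows, with $f$ a polynomial in $\theta$ modulo $\theta^b$.
\begin{itemize}
\item The vectors $g+fh$ give $t^b$ submodules of dimension $a$, all containing $\ell_0$.
\item For $b<d<a$, the vectors $\theta^{a-d}g+fh$ with $f(0)\ne0$ give $(t-1)t^{b-1}$ submodules of dimension $d$, all containing $\ell_0$.
\item The vectors $f\theta^{a-b}g+h$ give submodules of dimension $b$. Each line $\ell\ne\ell_0$ lies in $t^{b-1}$ of them.
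\end{itemize}
Thus $R_\ell=t^{b-1}y_i^{b-1}y_{i+1}^{a-1}$ for $\ell\neq\ell_0$. The identity
\[
\TT_iy_{i+1}^m=ty_i^m+(t-1)\sum_{0<j<m}y_i^jy_{i+1}^{m-j}\qquad(m\ge1)
\]
shows that $\TT_iR_\ell=R_{\ell_0}$. Hence $t\TT_i^{-1}R_{\ell_0}=tR_\ell$ and $t\TT_i^{-1}R_\ell=R_{\ell_0}+(t-1)R_\ell$, as required.

\subsection{Random extensions}

A \emph{random extension} of $M''$ by $M'$ is the space $M'\oplus M''$ with the operator $\left(\begin{smallmatrix}\theta'&e\\0&\theta''\end{smallmatrix}\right)$, where the linear map $e:M''\to M'$ is uniformly distributed. We write $\Av$ for the average.

Fix submodules $G'\subset M'$ and $G''\subset M''$. The subspaces $G$ with $G\cap M'=G'$ and with image $G''$ in $M''$ are the graphs of linear maps $\psi:G''\to M'/G'$. A change of splitting translates $e$ and reduces any $\psi$ to $0$. For $\psi=0$, the subspace $G$ is stable exactly when the block $G''\to M'/G'$ of $e$ vanishes. This proves the following rule.

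\smallskip
\noindent$(\ast)$ \emph{The expected number of stable $G$ is one. Given that a particular $G$ is stable, $G$ and $M/G$ are independent random extensions, of $G''$ by $G'$ and of $M''/G''$ by $M'/G'$.}
\smallskip

By \eqref{E:coprod} and induction on the number of variables, $(\ast)$ implies $\Av\phi(M)=\phi(M')\phi(M'')$.

\begin{lem}\label{L:avg}
Let $M$ be a random extension of $N$ by $J_a$, where $a\ge1$, and let $F_1$ be the kernel of $J_a$. Then
\[
\Av\ch(M,F_1)=h_{a-1}[X+ty]\cdot\phi(N)[X+(t-1)y].
\]
\end{lem}

\begin{proof}
A submodule $G\supset F_1$ meets $J_a$ in $J_b$ for some $1\le b\le a$. Let $G''$ be its image in $N$. A random extension of $G''$ by $J_b$ is cyclic with probability $\kappa(G'')$, which is $1$ for $G''=0$, is $1-t^{-1}$ for nonzero cyclic $G''$, and is $0$ otherwise. By $(\ast)$, the average equals
\[
\sum_{b=1}^a(ty)^{b-1}h_{a-b}\cdot\sum_{G''\subset N}\kappa(G'')(ty)^{\dim G''}\phi(N/G'').
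\]
Now use \eqref{E:coprod} and \eqref{E:cyclic}.
\end{proof}

\subsection{Lowering}

To prove (2), fix $G_1,\dots,G_{k-1}$ and pass to $M/G_{k-1}$. This reduces us to $k=1$. In Lemma~\ref{L:avg} we have $h_{a-1}[X+ty]=\sum_my^mh_{a-1-m}[X+(t-1)y]$. So \eqref{E:dminus} gives
\[
\Av\,\dd_-\ch(M,F_1)=\sum_{m\ge0}(-1)^me_{m+1}h_{a-1-m}\,\phi(N)=h_a\phi(N)=\Av\phi(M).
\]
Every flagged module of level one is a split extension of this kind. The split extension has positive probability, and every nonsplit extension has an endomorphism algebra of smaller dimension. Induction on $\dim\End M$ now gives $\dd_-\ch(M,F_1)=\phi(M)$.

\subsection{Raising}

To prove (3), let $F^\circ_\bullet$ be the flag $F_1\subset\dots\subset F_k\subset F_k\oplus\F u$ in $M_e$. We first show that
\begin{equation}\label{E:last}
\Av\ch(M_e,F^\circ_\bullet)=\ch(M,F_\bullet)[X+(t-1)y_{k+1}].
\end{equation}
In a chain for the left-hand side, $G_k$ does not contain $u$. So $G_1\subset\dots\subset G_k$ projects isomorphically to a chain $\bar G_\bullet$ for $\ch(M,F_\bullet)$. The possible lifts of $\bar G_\bullet$ are the graphs of the functionals $\psi\in(\bar G_k/F_k)^*$. A lift is stable exactly when $e|_{\bar G_k}=\psi\theta$, and $e|_{\bar G_k}$ is uniform in $(\bar G_k/F_k)^*$. Thus the expected number of stable lifts is one. Given that a lift is stable, $M_e/G_k$ is a random extension of $M/\bar G_k$ by $J_1$. Lemma~\ref{L:avg} with $a=1$ yields \eqref{E:last}.

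Next, by (1), $t^k\TT_k^{-1}\dotsm\TT_1^{-1}\ch(M_e,F_\bullet^+)$ is a sum of characters over $t^k$ flags. Their first $k$ steps are the graphs over $F_1,\dots,F_k$ of a functional $\psi\in F_k^*$, and their last step is $F_k\oplus\F u$. Extend $\psi$ to $M$ and change the splitting accordingly. This carries the flag to $F^\circ_\bullet$ and translates $e$ by $\pm\psi\theta\in(M/F_k)^*$. So each of the $t^k$ terms has the average \eqref{E:last}. Applying $\TT_1\dotsm\TT_k$ and using \eqref{E:dplus} proves (3). \qed

\section{Factorization}

Let $E$ be a flagged nilpotent bundle and put $\cK=\ker\theta$. The \emph{shadow} of $E$ consists of the line bundles $\cF_i/\cF_{i-1}$ and the bundle $\cK/\cF_k$. The latter is filtered by the subbundles that agree generically with the images of the spaces $K_j$.

Nonpositivity can be read from the shadow. Since $\cF_k$ is an iterated extension of line bundles of degree zero, $\cK$ is nonpositive if and only if $\cK/\cF_k$ is. Since $\theta^{j-1}$ embeds $\ker\theta^j/\ker\theta^{j-1}$ in $\cK$, the bundle $\cE$ is nonpositive if and only if $\cK$ is.

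\begin{prop}\label{P:fact}
There are series $\pi_\tau(\sigma)\in\Q[[q]]$, depending only on $\F$ and the types $\tau,\sigma$, with the following property. Let $m(S)$ be the mass of the bundles of type $\tau$ on $C$ with shadow isomorphic to $S$. Those among them whose fibers at distinct rational points $p_1,\dots,p_s$ have types $\sigma_1,\dots,\sigma_s$ have mass
\[
m(S)\prod_{j=1}^s\pi_\tau(\sigma_j).
\]
\end{prop}

\begin{proof}
Fix the model \eqref{E:model} of type $\tau$ over $\F$. Let $\mathfrak z$ be the algebra of endomorphisms of $M$ that commute with $\theta$ and preserve the flag. It acts on
\[
\bar M=F_1/F_0\oplus\dots\oplus F_k/F_{k-1}\oplus K/F_k.
\]
The image consists of arbitrary scalars on the $k$ lines and arbitrary filtration-preserving maps of $K/F_k$. Indeed, there is a map $J_a\to J_b$ that is nonzero on the kernel exactly when $a\le b$. An element of the kernel $\mathfrak u$ of the action is nilpotent on $K$, hence on $M$. We obtain algebraic groups $\mathbf Z=\mathfrak z^\times$, $U=1+\mathfrak u$ and $\bar{\mathbf Z}=\mathbf Z/U$. The map $\mathbf Z\to\bar{\mathbf Z}$ is surjective on points over any field.

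Let $R$ be the function field of $C$, with completions $R_p\supset O_p$ and adeles $\A$. Ignoring the conditions on degrees for the moment, a triple $(\cE,\theta,\cF_\bullet)$ of type $\tau$ is a family of $\theta$-stable lattices $L_p\subset M\otimes R_p$, almost all equal to $M\otimes O_p$, taken up to the action of $\mathbf Z(R)$. Its shadow is the induced family $\bar L_p$ of lattices in the summands of $\bar M\otimes R_p$, taken up to $\bar{\mathbf Z}(R)$. The conditions on degrees involve only the shadow.

Fix a family $\bar L$ representing $S$. The bundles with this shadow contribute $|\Aut S|^{-1}$ times the mass of the families $L$ above $\bar L$, taken modulo $U(R)$. The group $U(\A)$ acts on these families and preserves the degree and the types of the fibers. It is unimodular, and $U(R)\backslash U(\A)$ is compact. Take the product of the Haar measures with $\vol U(O_p)=1$, and let $U_{L_p}\subset U(R_p)$ be the stabilizer of $L_p$. Summing $1/|\Aut|$ over the $U(R)$-classes in the $U(\A)$-orbit of $L$ gives $\vol(U(R)\backslash U(\A))/\prod_p\vol U_{L_p}$. Therefore
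\begin{equation}\label{E:mass}
m(S)=\frac{\vol(U(R)\backslash U(\A))}{|\Aut S|}\sum_{([L_p])_p}\ \prod_p\frac{q^{\deg(p)\,\delta(L_p)}}{\vol U_{L_p}}.
\end{equation}
Here $[L_p]$ runs over the $U(R_p)$-orbits above $\bar L_p$, with almost all orbits standard, and $\delta(g(M\otimes O_p))=v_p(\det g)$.

For a rational point $p$, let $\zeta(\bar L_p,\sigma)$ be the sum of the local terms over the orbits with fiber of type $\sigma$, and let $\zeta(\bar L_p)=\sum_\sigma\zeta(\bar L_p,\sigma)$. The sum \eqref{E:mass} contains $\zeta(\bar L_{p_1})\dotsm\zeta(\bar L_{p_s})$ as a factor. All terms are nonnegative and $m(S)\in\Q[[q]]$, so these factors are Laurent series with finite coefficients. Prescribing the fibers replaces them by $\zeta(\bar L_{p_j},\sigma_j)$.

An element $g\in\mathbf Z(R_p)$ maps the orbits above $\bar L_p$ bijectively to those above $g\bar L_p$ and preserves the type of the fiber. It multiplies every local term by
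\begin{equation}\label{E:scale}
q^{v_p(\det g)}\,\big|\det(\operatorname{Ad}g|_{\mathfrak u})\big|_p^{-1}.
\end{equation}
By the Iwasawa decomposition, $\bar{\mathbf Z}(R_p)$ is transitive on the possible $\bar L_p$. Hence the ratio $\pi_\tau(\sigma)=\zeta(\bar L_p,\sigma)/\zeta(\bar L_p)$ is independent of $\bar L_p$. It is independent of $C$ and $p$ because $R_p\cong\F((z))$.
\end{proof}

Put
\[
A_\tau=\sum_\sigma\pi_\tau(\sigma)\ch(\sigma).
\]
By construction, $A_\tau$ is a weighted average over lattices in a nilpotent affine Springer fiber. Summing Proposition~\ref{P:fact} over shadows proves the displayed formula of Theorem~\ref{T:main} with $A_\tau$ in place of $H_\tau$. It remains to identify $A_\tau$ and $Z_\tau(\PP^1)$.

\section{Pieri formulas}

From now on $C=\PP^1$, and we abbreviate $Z_\tau(\PP^1)$ to $Z_\tau$.

\subsection{Forgetting a line}

\begin{lem}\label{L:forget}
We have $\dd_-A_{(\la|\ga,a-1)}=A_{(\la\cup a|\ga)}$.
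\end{lem}

\begin{proof}
A bundle of type $(\la|\ga,a-1)$ is a bundle of type $(\la\cup a|\ga)$ together with a line subbundle of $\cK/\cF_k$ of degree zero that lies in the $a$th step of the filtration but not in the next. The number $n(S)$ of such subbundles depends only on the shadow $S$. By Propositions~\ref{P:ops}(2) and~\ref{P:fact},
\[
Z_{(\la|\ga,a-1)}\,\dd_-A_{(\la|\ga,a-1)}=\sum_Sn(S)\,m(S)\,A_{(\la\cup a|\ga)}=Z_{(\la|\ga,a-1)}\,A_{(\la\cup a|\ga)}.\qedhere
\]
\end{proof}

\subsection{Adding a line}

For $\tau=(\la|\ga)$ of level $k$, put $\tau_j=(\la\setminus j|j,\ga)$ and
\begin{equation}\label{E:P}
P_j(\tau)=t^k(t-1)Z_{\tau_j}/Z_\tau.
\end{equation}

\begin{lem}\label{L:add}
The series $P_j(\tau)$ is the proportion of the mass for which the construction in Corollary~\ref{C:prob}(2) has type $\tau_j$. In particular $\sum_jP_j(\tau)=1$. Moreover,
\[
\dd_+A_\tau=\sum_jP_j(\tau)A_{\tau_j}.
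\]
\end{lem}

\begin{proof}
Dividing a bundle of level $k+1$ by its first line gives a bundle of level $k$. By \eqref{E:model}, the types whose quotient has type $\tau$ are exactly the $\tau_j$.

Fix the quotient $E$. Since $\cE$ is nonpositive, $\Ext^1(\cE,\cO)=0$. So the bundles above $E$ are $\cO\oplus\cE$ with endomorphism $\theta+e$, where $e\in\Hom(\cE/\cF_k,\cO)$. The isomorphisms that induce the identity on $E$ come from the group $\Hom(\cE,\cO)\rtimes\F^\times$. Since $\cF_k\cong\cO^k$ and $\cE/\cF_k$ is nonpositive, this group has order $t^k(t-1)\,|\Hom(\cE/\cF_k,\cO)|$. Thus a sum over the bundles above $E$, weighted by automorphisms, is $t^{-k}(t-1)^{-1}$ times an average over $e$. This proves the first assertion.

The dual of $\cE/\cF_k$ is globally generated, so the value of $e$ at a rational point is uniformly distributed. The last assertion now follows from Proposition~\ref{P:ops}(3).
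\end{proof}

\begin{lem}\label{L:onecol}
For $\tau=(a|\ga)$ and $b=\#\{i:\ga_i<a\}$, we have
\[
P_0(\tau)=\frac{t^b-q^a}{t^{b+1}-q^a}.
\]
\end{lem}

\begin{proof}
Here $\cK/\cF_k\cong\cO(-d)$ for some $d\ge0$. The integer $d$ determines the shadow $S_d$, and $|\Aut S_d|=(t-1)^{k+1}$.

We pass from $S_d$ to $S_{d+1}$ by applying, at one rational point, the element $g$ that multiplies the unmarked block $J_a$ by a uniformizer. To compute \eqref{E:scale}, note that all maps $J_a\to J_{\ga_i+1}$ lie in $\mathfrak u$. They form a space of dimension $\min(a,\ga_i+1)$. A map $J_{\ga_i+1}\to J_a$ lies in $\mathfrak u$ exactly when it vanishes on the kernel. These maps form a space of dimension $\min(a,\ga_i+1)-[\ga_i<a]$. Hence $|\det(\operatorname{Ad}g|_{\mathfrak u})|_p=t^b$. By \eqref{E:mass},
\[
m(S_{d+1})=\xi\,m(S_d),\qquad\xi=q^at^{-b}.
\]

The extension has type $\tau_0$ exactly when the new line is not generically in the image of $\theta+e$, that is, when $e$ vanishes on $\cK$. The bundle $\cE/\cK$ embeds in $\cE$, so $\Ext^1(\cE/\cK,\cO)=0$. The restriction of $e$ is therefore uniform in $\Hom(\cO(-d),\cO)$, and
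\[
P_0(\tau)=(1-\xi)\sum_{d\ge0}\xi^dt^{-d-1}=\frac{1-\xi}{t-\xi}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:prob}}

We have $A_{(\emp|\emp)}=1$. By Lemmas~\ref{L:forget}--\ref{L:onecol}, the $A_\tau$ satisfy all the relations in Lemma~\ref{L:rec}. The induction in that lemma remains valid at $t=|\F|$, because $1-c$ is a unit of $\Q[[q]]$. Hence $A_\tau=H_\tau$.

A nonpositive bundle of degree zero on $\PP^1$ is trivial, so $A_\tau=\ch(\tau)$ at $q=0$. By Lemma~\ref{L:basis}, the specialized $H_\tau$ are linearly independent. Comparing Lemma~\ref{L:add} with \eqref{E:Hplus} gives $P_j(\tau)=c_j(\tau)$ for all $\tau$ and $j$. By \eqref{E:P}, the masses $Z_\tau$ satisfy \eqref{E:z}. At level zero, Mellit showed that the mass of nonpositive bundles on $\PP^1$ with a nilpotent endomorphism of generic Jordan type $\la$ is the product \eqref{E:z0} \cite[\S5]{M2}. Thus $Z_\tau=z_\tau$.

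The corollary follows from Proposition~\ref{P:fact}, Lemma~\ref{L:basis}, and Lemma~\ref{L:add}. \qed

\section{Parabolic bundles}\label{S:kernels}

An \emph{$\cA$-flag} in a vector space is an increasing family $G$ of subspaces indexed by $\cA$, obtained from an $\cA$-grading. Let $x^G$ be the monomial recording the dimensions of its jumps, and let $G_{(i)}$ be the part with labels in $\cA_1\cup\dots\cup\cA_i$. Call $G$ \emph{adapted} to $F_\bullet$ if $F_k\cap G_{(i)}=F_i$ for $1\le i\le k$. Equivalently, $F_i\subset G_{(i)}$ and $F_i\not\subset G_{(i-1)}$ for all $i$. By \eqref{E:cyclic},
\begin{equation}\label{E:flags}
\spc\sum_{G\text{ stable and adapted}}x^G=\ch(M,F_\bullet)\prod_{i=1}^k(t-1)y_i.
\end{equation}
A \emph{parabolic bundle} is a nonpositive bundle on $\PP^1$ with $\cA$-flags in its fibers at chosen rational points. Morphisms are required to preserve the flags.

\subsection{Proof of Theorem~\ref{T:nabla}}

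It suffices to prove the identity, coefficient by coefficient, for all large prime powers $t$. Choose $m$ distinct rational points other than $0$ and $\infty$, with sum $D$.

By \eqref{E:eval}, $\langle\tilde H_\mu,e_n\rangle=T_\tau$. Setting $q=0$ shows that $\langle\phi(M),e_n\rangle$ is $t^{\binom n2}$ when $\theta=0$ and is zero otherwise. Apply $\langle\dd_-^k(\cdot),e_n\rangle$ to the identity $A_\tau=H_\tau$. We find that $\theta$ vanishes at a given point on the proportion $T_\tau t^{-\binom n2}$ of the mass. By Theorem~\ref{T:main}, the left-hand side of Theorem~\ref{T:nabla} is therefore
\[
t^{m\binom n2}\sum_{E:\ \theta|_D=0}\frac{q^{-\deg\cE}}{|\Aut E|}\ch(E_0)(X|y)\,\ch(E_\infty)(X'|y').
\]
Using \eqref{E:flags}, we rewrite this as a sum over parabolic bundles $P$ with flags at $0$ and $\infty$. For each $P$ we must count the pairs $(\theta,\cF_\bullet)$ and divide by $|\Aut P|$. Any $\theta\in\Hom(P,P(-D))$ is nilpotent, since its characteristic polynomial is constant. It also kills every section, since $H^0(\cE(-D))=0$. So $\theta$ and $\cF_\bullet$ can be counted separately.

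A parabolic bundle with two marked points is a direct sum of parabolic line bundles, uniquely up to order \cite{M2,CM2}. Thus $P$ corresponds to a sequence $u\in\mathcal U_n$, whose $l$th entry describes $\cO(-d_l)$ with labels $a_l$ and $b_l$. Put
\[
e_{ij}=d_i-d_j+1-[a_i<a_j]-[b_i<b_j].
\]
The maps from the $i$th summand to the $j$th form a space of dimension $\max(0,e_{ij})$. Those vanishing on $D$ form a space of dimension $\max(0,e_{ij}-m)$. If $i<j$ and $u_i\ne u_j$, then $e_{ij}\ge0\ge e_{ji}$. An entry of multiplicity $r$ contributes $|GL_r(\F)|=t^{\binom r2}(t-1)^r[r]_t!$ to $|\Aut P|$. Consequently
\[
t^{m\binom n2}\,\frac{|\Hom(P,P(-D))|}{|\Aut P|}=\frac{t^{\sum_{i<j}(m-\min(m,e_{ij}))}}{(t-1)^n\,\mathrm{aut}(u)}=\frac{t^{\dinv_m(u)}}{(t-1)^n\,\mathrm{aut}(u)}.
\]

Finally, $\cF_\bullet$ is the same as a flag $F_\bullet$ in $H^0(\cE)$. Let $W_{ij}\subset H^0(\cE)$ consist of the sections whose values lie in $G_{(i)}$ at $0$ and in $G'_{(j)}$ at $\infty$. Then $\dim W_{ij}=r_{ij}$. Given $F_{i-1}$, adaptedness says that $F_i$ is spanned over $F_{i-1}$ by a vector of $W_{ii}$ outside $W_{i-1,i}\cup W_{i,i-1}$. These two subspaces intersect in $W_{i-1,i-1}$, and each $F_i$ arises from $t^{i-1}(t-1)$ vectors. Hence there are $\rho(u)$ flags. \qed

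\subsection{Proof of Theorem~\ref{T:HLV}}

We may assume $k\ge1$. Take $t\ge s$ and choose $s$ rational points. Let $\widehat\Omega_k$ be the generating series of flagged nilpotent bundles of level $k$ with stable adapted $\cA$-flags $G_j$ at these points, weighted by $q^{-\deg\cE}\prod_jx_j^{G_j}/|\Aut|$. Define $\widehat\Omega_0$ in the same way at level zero, with the same alphabet $\cA$. By Theorem~\ref{T:main} and \eqref{E:flags},
\begin{equation}\label{E:spOmega}
\spc\widehat\Omega_k=\Omega_k\prod_{j,i}(t-1)y_{j,i},\qquad\spc\widehat\Omega_0=\Omega_0'.
\end{equation}

Each flag $\cF_\bullet$ comes from $\beta=t^{\binom k2}(t-1)^k$ tuples $v=(v_1,\dots,v_k)$ of independent sections. So $\beta\widehat\Omega_k$ is a sum over isomorphism classes of pairs $(P,v)$ satisfying the adaptedness conditions. Let $I\subset\End P$ be the left ideal annihilating $v$. The weight of $(P,v)$ is $q^{-\deg P}\prod_jx_j^{G_j}$ times
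\begin{equation}\label{E:ratio}
\frac{\#\{\theta\in I:\theta\text{ nilpotent}\}}{\#\{\theta\in I:1+\theta\text{ invertible}\}}.
\end{equation}

Call $(P,v)$ \emph{minimal} if $I$ consists of nilpotent elements. A left ideal of a finite-dimensional algebra has the form $I=(\End P)\varepsilon\oplus I(1-\varepsilon)$, where $\varepsilon\in I$ is idempotent and $I(1-\varepsilon)$ lies in the radical. This gives a decomposition
\[
(P,v)=(P',v)\oplus(P'',0),\qquad P''=\varepsilon P,
\]
with $(P',v)$ minimal. For two such decompositions, the induced maps between the minimal parts fix $v$, so their composites are invertible. Hence $(P',v)$ is unique up to isomorphism, and so is $P''$ by the Krull--Schmidt theorem. The adaptedness conditions depend only on $(P',v)$.

The linear map $\theta\mapsto\varepsilon\theta\varepsilon$ sends $I$ onto $\End P''$. Reducing modulo the radical shows that it detects both conditions in \eqref{E:ratio}. That ratio is therefore the number of nilpotent endomorphisms of $P''$ divided by $|\Aut P''|$. We conclude that
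\begin{equation}\label{E:minimal}
\beta\,\widehat\Omega_k/\widehat\Omega_0=\sum_{(P',v)\text{ minimal and adapted}}q^{-\deg P'}\prod_jx_j^{G_j}.
\end{equation}

In each rank, the degree in \eqref{E:minimal} is bounded independently of $t$. Indeed, suppose the underlying bundle is $\cE_1\oplus\cE_2$, where $\cE_2\ne0$, the sections lie in $\cE_1$, and every summand of $\cE_1$ has degree at least $s$ more than every summand of $\cE_2$. Then $\Hom(\cE_2,\cE_1)$ surjects onto the direct sum of its fibers at the $s$ points. We can thus change the complement $\cE_2$ so that it splits all the flags, which contradicts minimality. So the degrees of the summands start at zero and have gaps smaller than $s$.

The series \eqref{E:minimal} has integer coefficients and is symmetric in each block of variables. Each of its terms involves every block $\cA_1,\dots,\cA_k$ at every point. A nonconstant monomial symmetric function evaluated at $(t-1)y$ lies in $(t-1)y\,\Z[t,y]$. By \eqref{E:spOmega}, each coefficient $f$ of $\beta\Omega_k/\Omega_0'$ therefore becomes, at every large prime power $t$, a polynomial in $q$ of bounded degree with integer coefficients.

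As a series in $q$, the element $f$ has coefficients in $\Q(t)$. Only finitely many of them are nonzero, and each takes integer values at infinitely many integers. Hence $f\in\Q[q,t]$. By Lemma~\ref{L:rec} and \eqref{E:c}--\eqref{E:z}, $f$ is also a quotient of an element of $\Z[q,t]$ by a primitive polynomial. Gauss's lemma gives $f\in\Z[q,t]$. \qed

\end{document}
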